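# Large-data stability of strong rarefaction and contact waves for the one-dimensional Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a viscous heat-conducting ideal gas with any adiabatic exponent $\gamma>1$, viscosity $\tilde\mu\theta^\alpha$ and conductivity $\tilde\kappa\theta^\beta$. Wang and Zhang proved that the rarefaction–contact–rarefaction wave is stable under large $H^1$ perturbations when $\alpha$ and the total wave strength are small in terms of the perturbation. We remove the restriction on the strength in two ways. For every $\beta\ge0$, all three waves may have arbitrary amplitude, provided the perturbed profile is sufficiently spread out. For $1\le\beta<3$, the rarefactions and the data may both be arbitrary, with no spreading. In particular, for $\alpha=0$ and $1\le\beta<3$, every vacuum-free rarefaction pattern attracts all positive $H^1$ data with the same end states.

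## 1. Introduction and results

In Lagrangian coordinates, with the gas constant normalized to one, $Z=(v,u,\theta)$ solves
$$
v_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\theta_t=\sigma u_x+q_x,\qquad x\in\mathbb R, \tag{1.1}
$$
where
$$
p=\frac\theta v,\qquad \sigma=\frac{\mu u_x}v-p,\qquad q=\frac{\kappa\theta_x}v,\qquad c_v=\frac1{\gamma-1},\qquad c_p=c_v+1 .
$$
The coefficients $\mu(\theta)$, $\kappa(\theta)$ are smooth and positive. Our main case is
$$
\mu=\tilde\mu\theta^\alpha,\qquad \kappa=\tilde\kappa\theta^\beta . \tag{1.2}
$$

### 1.1. The wave

Fix an arbitrary compact set $\mathcal K\subset(0,\infty)\times\mathbb R\times(0,\infty)$. Let $Z_-,Z_-^m,Z_+^m,Z_+\in\mathcal K$ be joined, in this order, by a 1-rarefaction, a contact discontinuity and a 3-rarefaction of the Euler equations. Any of these waves may be trivial. The middle states have a common velocity $u_m$ and pressure $p_m$. The contact strength and the total strength are
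$$
\delta_c=|\theta_+^m-\theta_-^m|,\qquad \delta=|Z_--Z_-^m|+\delta_c+|Z_+-Z_+^m| .
$$

The viscous contact wave $Z^c=(V^c,U^c,\Theta^c)$ of [11] is defined by
$$
\Theta^c_t=(a\Theta^c_x)_x,\qquad a=\frac{p_m\kappa(\Theta^c)}{c_p\Theta^c},\qquad V^c=\frac{\Theta^c}{p_m},\qquad U^c=u_m+\frac{a\Theta^c_x}{p_m}.
$$
Here $\Theta^c$ is the monotone function of $\xi=x/\sqrt t$ with limits $\theta_\pm^m$. It exists for all positive limits [12].

Let $\tau\ge1$ and $1\le L\le\sqrt\tau$. For each rarefaction, with edge speeds $w_l\le w_r$, solve
$$
w_t+ww_x=0\quad(t\ge1),\qquad w(x,1)=w_0(x):=\frac{w_r+w_l}2+\frac{w_r-w_l}2\tanh\frac xL .
$$
Let $Z^r_\pm(x,t)$ be the state on the rarefaction curve whose characteristic speed is $w(x,t)$. It solves the Euler equations and approaches the centered rarefaction fan uniformly as $t\to\infty$ [8]. Put
$$
Z^r=(V^r,U^r,\Theta^r)=\sum_\pm(Z^r_\pm-Z^m_\pm),\qquad \bar Z=(V,U,\Theta)=Z^c+Z^r,\qquad r=U^r_x\ge0 .
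$$

We prescribe data $Z_0=(v_0,u_0,\theta_0)$ at time $\tau$. Since (1.1) is autonomous, $\tau$ only specifies which profile $\bar Z(\cdot,\tau)$ is perturbed. The asymptotic state does not depend on $\tau$ or $L$. The setting of [1] is $\tau=L=1$.

### 1.2. Previous results

Huang, Li and Matsumura [2] proved stability for small $\delta$ and small perturbations. For large perturbations and general $\gamma$, the best results known to us are the following.

- Huang and Wang [3] treated constant coefficients.
- Peng, Shi and Wu [4] weakened the dependence of the strength threshold on the data. Li and Liu [5] weakened it further for a single contact wave, and obtained the optimal decay rate for integrable perturbations.
- Liu [6] allowed temperature-dependent conductivity. Wang and Zhang [1] treated (1.2) for all $\beta\ge0$ and small $\alpha\ge0$.

All of these results require $\delta$ to be small in terms of the perturbation.

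For strong rarefactions, Matsumura and Nishihara [9] proved global stability in the isentropic model. For the full system, Nishihara, Yang and Zhao [7] proved stability under small perturbations of a flattened profile, and under large perturbations when $\gamma-1$ is small. For a single strong contact wave, the preprint [10] gives a result for partly small perturbations. Large smoothing widths were also used by Hong for a class of large perturbations of contact waves; see the account in [5].

### 1.3. New results

Write $W=(\phi,\psi,\zeta)=Z-\bar Z$, let $\|\cdot\|$ be the $L^2(\mathbb R)$ norm, and set
$$
\mathcal N(T)^2=\sup_{\tau\le t\le T}\|W\|_{H^1}^2+\int_\tau^T\big(\|W_x\|^2+\|W_t\|^2+\|(\psi_{xx},\zeta_{xx})\|^2\big)dt .
$$
We say that **(S)** holds if (1.1) has a unique global strong solution with $Z(\tau)=Z_0$, and
$$
C^{-1}\le v,\theta\le C,\qquad 
\mathcal N(\infty)^2+\int_\tau^\infty\!\!\int\Big(r(\phi^2+\zeta^2)+\frac{|W|^2}{t+x^2}\Big)dx\,dt\le C,\qquad
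\lim_{t\to\infty}\|W(t)\|_\infty=0 .
$$
In Theorems 1 and 2, the constants $\varepsilon$ and $C$ depend only on $\mathcal K,\gamma,\tilde\mu,\tilde\kappa,\beta,N$.

**Theorem 1 (all three waves of arbitrary amplitude).** Assume (1.2) with $\beta\ge0$. For every $N\ge1$ there is $\varepsilon>0$ such that (S) holds whenever
$$
\|Z_0-\bar Z(\tau)\|_{H^1}\le N,\qquad v_0,\theta_0\ge1/N,\qquad |\alpha|+\min\{\delta,1/\tau\}\le\varepsilon .
$$

Taking $\tau=L=1$ recovers both main theorems of [1]. Taking $\tau$ large leaves no restriction on any of the three amplitudes.

The next theorem needs no spreading. Let $Z_*(x)=\frac12(Z_++Z_-)+\frac12(Z_+-Z_-)\tanh x$.

**Theorem 2 (arbitrary rarefactions and arbitrary data).** Assume (1.2) with $1\le\beta<3$. For every $N\ge1$ there are $\varepsilon>0$ and $\tau\ge 1$ such that (S) holds, with $L=\sqrt\tau$, whenever
$$
\|Z_0-Z_*\|_{H^1}\le N,\qquad v_0,\theta_0\ge1/N,\qquad |\alpha|+\delta_c\le\varepsilon .
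$$

The hypotheses of Theorem 2 do not involve $\tau$. For $\alpha=\delta_c=0$ they contain no smallness condition at all.

**Corollary.** Let $\gamma>1$, $\alpha=0$ and $1\le\beta<3$. Suppose that the Riemann solution $Z^R(x/t)$ joining $Z_-$ to $Z_+$ consists of rarefactions and contains no vacuum. Then every $Z_0\in Z_*+H^1$ with $\inf v_0>0$ and $\inf\theta_0>0$ generates a global solution, and $\sup_x|Z(x,t)-Z^R(x/t)|\to0$.

For small perturbations there is no restriction on the transport coefficients.

**Theorem 3.** Let $\mu,\kappa$ be any smooth positive functions of $\theta>0$. There is $\varepsilon=\varepsilon(\mathcal K,\gamma,\mu,\kappa)>0$ such that (S) holds whenever $\|Z_0-\bar Z(\tau)\|_{H^1}+\min\{\delta,1/\tau\}\le\varepsilon$.

We do not remove the smallness of $\alpha$ for large data. We also do not prove Theorem 2 for large $\delta_c$ or for $\beta\notin[1,3)$.

### 1.4. Method

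The proof has two main new ingredients.

First, the contact wave contributes the error $\delta_c\iint|W|^2/(t+x^2)$ to the relative entropy. It has the same parabolic scaling as $\|W\|^2$, so spreading the wave does not make it small. In [1, 2, 3] it is absorbed by the smallness of $\delta_c$. In Section 3 we instead bound it by the initial data, using duality and an explicit supersolution.

Second, for $\beta>1$ the entropy flux $q/\theta$ through a strong rarefaction is not directly controlled where the gas is hot. In Section 4 we cancel this flux by a nonlocal corrector, in the spirit of the interaction functionals of Glimm and Bony.

The acoustic multiplier in Section 3 is a variant of the one in [2]. Flattening strong rarefactions goes back to [9]. Section 5 uses the volume representation of Kazhikhov–Shelukhin and Jiang [13, 14], temperature truncations as in Li–Liang [15], and an effective-stress estimate in the manner of Hoff.

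## 2. Preliminaries

Constants $c,C$ depend on $\mathcal K$, $\gamma$ and the transport coefficients, uniformly for $|\alpha|\le1$. They do not depend on $\tau,L,T$ or on the parameters $M,K$ below. Constants $C_M$ may also depend on $M$. We write $\int$ for $\int_{\mathbb R}dx$ and $\iint$ for $\int_\tau^T\!\int_{\mathbb R}dx\,dt$. Put
$$
\omega=\frac1{t+x^2},\qquad m(t)=\min\{\delta,1/t\},\qquad m_0=m(\tau),\qquad \mathfrak e=e^{-c\sqrt{t+|x|}} .
$$
Then $\delta/t\le Cm$, and $\int_\tau^\infty m^{1+s}dt\le C_sm_0^s$ for $s>0$. Define also
$$
P=\frac\Theta V,\qquad \bar q=\frac{\kappa(\Theta)\Theta_x}V,\qquad q^c=\frac{\kappa(\Theta^c)\Theta^c_x}{V^c},
$$
$$
F=U_t+P_x,\qquad H=c_v\Theta_t+PU_x,\qquad \mathcal R=|F|+|H|+|\bar Z_{xx}|+|\bar Z_x|^2 .
$$

**Lemma 2.1.** If $m_0\le c$, then for $t\ge\tau$ we have $c\le V,\Theta\le C$, $V_t=U_x$, and
$$
r\le Cm,\quad \|r\|_1\le C,\quad |Z^r_x|+|Z^r_t|\le Cr,\quad \|Z^r_{xx}\|_1\le Cm,\quad |Z^r_{xx}|+|Z^r_{xt}|\le \frac{C_0}Lr, \tag{2.1}
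$$
$$
|Z^c_x|\le C\delta_c\sqrt t\,\omega,\qquad |Z^c_t|+|Z^c_{xx}|+|U^c_x|\le C\delta_c\omega,\qquad \|U^c_t\|\le C\delta_ct^{-5/4}, \tag{2.2}
$$
$$
(|Z^r|+r)(|Z^c_x|+|Z^c_t|+|Z^c_{xx}|)\le C\delta_c\mathfrak e,\qquad |Z^r|\le \frac C{t\sqrt\omega},\qquad |\bar Z_x|+|\bar Z_t|\le C\sqrt\omega, \tag{2.3}
$$
$$
F=U^c_t+O(\delta\mathfrak e),\qquad H=q^c_x+O(\delta\mathfrak e),\qquad q^c_x=c_p\Theta^c_t, \tag{2.4}
$$
$$
\|U_x\|_\infty+\|U_x\|^2+\|\bar q_x-H\|_1\le Cm,\qquad \|\mathcal R\|^2\le Cm^{3/2}. \tag{2.5}
$$

*Proof.* Along $x=x_0+(t-1)w_0(x_0)$,
$$
w_x=\frac{w_0'}{1+(t-1)w_0'},\qquad w_{xx}=\frac{w_0''}{(1+(t-1)w_0')^3}.
$$
Hence $0\le w_x\le Cm$ and $|w_{xx}|\le2w_x/L$. Since $w_x$ is unimodal, $\|w_{xx}\|_1=2\|w_x\|_\infty$. Each $Z^r_\pm$ is a smooth function of $w$, and its velocity component has derivative at least $c$. As $m\le1/L$, this proves (2.1).

The profile equation gives
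$$
a\,\partial_\xi\Theta^c=\mathrm{const}\cdot\exp\Big(-\int_0^\xi\frac{\xi'\,d\xi'}{2a}\Big),\qquad c\le a\le C .
$$
Integrating in $\xi$ shows that the constant is $O(\delta_c)$. So every $\xi$-derivative of $\Theta^c$ is $O(\delta_ce^{-c\xi^2})$, which gives (2.2).

Let $2c_1$ be a positive lower bound for the absolute edge speeds. Use the characteristic formulas, the Gaussian bound, and $(t+|x|)/L\ge\sqrt{t+|x|}$. They give the following estimates, together with their derivatives of order at most two:

- $Z^r=O(\delta\mathfrak e)$ for $|x|\le c_1t$;
- $Z^c-Z^m_\pm=O(\delta_c\mathfrak e)$ and $\bar Z-Z^r_\pm=O(\delta\mathfrak e)$ for $\pm x\ge c_1t$;
- $\bar Z-Z_\pm=O(\delta\mathfrak e)$ for $\pm x\ge Ct$.

Since $\delta\mathfrak e\le Cm_0$, the bounds on $V,\Theta$ follow. So does (2.3), where we use $r\le C/t$ for $|x|\le Ct$. The equations of the three waves give $V_t=U_x$ and (2.4). Finally, (2.5) follows from (2.1)–(2.4), from $\|\omega\|^2\le Ct^{-3/2}$, and from $|\bar q_x-q^c_x|\le C(|Z^r_{xx}|+r^2+\delta\mathfrak e)$. ∎

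We assume $m_0\le c$ from now on.

We use the standard local theory, as in [1, Section 3]. If $W(\tau)\in H^1$ and $v_0,\theta_0$ have positive lower bounds, there is a unique local solution with $W\in C_tH^1$, $(\psi,\zeta)\in L^2_tH^2$ and $W_t\in L^2_tL^2$. It continues as long as $\|W\|_{H^1}$, $1/v$ and $1/\theta$ remain bounded.

In Sections 3–5 the solution satisfies, on $[\tau,T]$,
$$
M^{-1}\le v,\theta\le M,\qquad \mathcal N(T)\le M. \tag{H}
$$
Set
$$
\pi=p-P,\qquad \ell=\log\frac\theta\Theta,\qquad z=c_v\ell+\log\frac vV=c_p\ell-\log\frac pP .
$$
Let $f(Z,\bar Z)$ be smooth and vanish to second order at $Z=\bar Z$. Treating $|W|\le c$ and $|W|>c$ separately gives
$$
|f|\le C|W|^2+C_M|W|^4,\qquad |W|^2\le C(\psi^2+\pi^2+z^2)+C|W|^4 . \tag{2.6}
$$

## 3. Local energy decay at arbitrary amplitude

**Proposition 3.1.** Under (H),
$$
\iint\omega|W|^2\le C\|z(\tau)\|^2+C_M\tau^{-1/4},\qquad \iint\omega|W|^4\le C_M\tau^{-1/4}. \tag{3.1}
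$$

The first constant is independent of $M$, and no amplitude is assumed small. We begin with a linear lemma.

**Lemma 3.2.** Let $y\in L^2(\mathbb R\times(\tau,T))$ and $X=\iint\omega y^2$. The solution of the backward problem $\varphi_t+a\varphi_{xx}=-\omega y$, $\varphi(T)=0$, satisfies
$$
\sup_t\int(\varphi^2+\omega^{-1}\varphi_x^2)+\iint(\omega\varphi^2+\varphi_x^2+\omega^{-1}\varphi_{xx}^2)\le CX. \tag{3.2}
$$
In particular, $\|\varphi_x\|\le CX^{1/2}t^{-1/2}$ and $\|\varphi\|_\infty\le CX^{1/2}t^{-1/4}$.

*Proof.* For a function $g(\xi)$, put $\mathcal Lg=-g''-\frac\xi2(g/a)'$, so that $(g/a)_t-g_{xx}=t^{-1}\mathcal Lg$. Let
$$
g_0=1+\frac1{1+\xi^2},\qquad g_1=\exp\Big(-\int_0^\xi\frac{\xi'\,d\xi'}{2a(\xi')}\Big).
$$
Since $a'$ has Gaussian decay,
$$
\mathcal Lg_0=\frac{\xi^2}{a(1+\xi^2)^2}+O\big((1+\xi^2)^{-2}\big),\qquad \mathcal Lg_1=\frac{g_1}{2a}>0 .
$$
For a large constant $k_0$, the function $g=g_0+k_0g_1$ therefore satisfies $1\le g\le C$ and $(g/a)_t-g_{xx}\ge c\omega$.

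Multiplying the equation by $-g\varphi/a$ gives
$$
-\frac12\frac d{dt}\int\frac ga\varphi^2+\int g\varphi_x^2+\frac12\int\big[(g/a)_t-g_{xx}\big]\varphi^2=\int\frac ga\,\omega y\varphi .
$$
Hence $\sup_t\|\varphi\|^2+\iint(\varphi_x^2+\omega\varphi^2)\le CX$.

Next let $\varrho=t+\min\{x^2,R^2\}$. Then $\varrho_t=1$, $|\varrho_x|\le2\sqrt\varrho$ and $\varrho\omega\le1$. Multiplying the equation by $(\varrho\varphi_x)_x$ gives
$$
-\frac d{dt}\int\varrho\varphi_x^2+c\int\varrho\varphi_{xx}^2\le C\int(\varphi_x^2+\omega y^2).
$$
Integrate in time and let $R\to\infty$. ∎

*Proof of Proposition 3.1.* Put $n(t)=\|W_x\|+t^{-1/2}$. Then
$$
t^{-1/2}\le n\le C_M,\quad \|W\|_\infty\le C_Mn^{1/2},\quad \|Z_x\|\le Ct^{1/4}n,\quad \int_\tau^Tt^{-1/4}n^2dt\le C_M\tau^{-1/4}. \tag{3.3}
$$
Also $\|f_x\|\le C_Mn$ for every smooth $f(Z,\bar Z)$ that vanishes at $Z=\bar Z$. The second bound in (3.1) follows from $\int\omega|W|^4\le C_Mn/t\le C_Mt^{-1/4}n^2$.

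**Step 1: the acoustic variables.** With $k=\gamma P/V$, the equations give
$$
\psi_t+\pi_x=(\mu u_x/v)_x-F,\qquad \pi_t+k\psi_x=(\gamma-1)(q/v)_x+B,
$$
where
$$
B=-\gamma\Big(\frac pv-\frac PV\Big)u_x+(\gamma-1)\Big(\frac{\mu u_x^2+qv_x}{v^2}-\frac HV\Big).
$$
Thus $|B|+|F|\le C_M(|W||W_x|+|W_x|^2+|W|/t+\mathcal R)$. By (2.5) and (3.3),
$$
\int|W|(|B|+|F|)\le C_Mn^{3/2}.
$$

Take $\rho=t^{-1/2}\exp(k_1\arctan\xi)$, so that $\rho_x=k_1\sqrt t\,\omega\rho$. We have $k\ge c$ and $|k_x|\le C\sqrt t\,\omega+C/t$. A large fixed $k_1$ therefore gives
$$
\rho_x\ge c\omega,\qquad (k\rho)_x\ge c\omega-Ct^{-3/2},\qquad \rho+\sqrt t\,|\rho_x|+t|\rho_t|\le Ct^{-1/2}.
$$
Now
$$
\begin{aligned}
\frac d{dt}\int\rho\pi\psi={}&\frac12\int\big(\rho_x\pi^2+(k\rho)_x\psi^2\big)+\int\rho_t\pi\psi\\
&-\int\Big((\rho\pi)_x\frac{\mu u_x}v+(\gamma-1)(\rho\psi)_x\frac qv\Big)+\int\rho(\psi B-\pi F).
\end{aligned}
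$$
The last three integrals are bounded by $C_Mt^{-3/2}$, $C_Mt^{-1/2}n\|Z_x\|$ and $C_Mt^{-1/2}n^{3/2}$, respectively. Each is at most $C_Mt^{-1/4}n^2$. Since $|\int\rho\pi\psi|\le C_M\tau^{-1/2}$, we obtain
$$
\iint\omega(\pi^2+\psi^2)\le C_M\tau^{-1/4}. \tag{3.4}
$$

**Step 2: an equation for the entropy.** Put $y=\Theta^cz$ and $\nu=\Theta^c/\theta$. From $z_t=(q_x+\mu u_x^2/v)/\theta-H/\Theta$ we get
$$
y_t=[\nu(q-\bar q)]_x-\nu_x(q-\bar q)+\nu\Big(\frac{\mu u_x^2}v+\bar q_x-H\Big)+\Big(\Theta^c_tz-\frac{\nu\zeta H}\Theta\Big). \tag{3.5}
$$
We have $\|q-\bar q\|\le C_Mn$. Writing $\nu=(1-\Theta^r/\Theta)(1-\zeta/\theta)$ and using (2.1) and (2.3), we also have $\|\nu_x\|\le C_Mn$. By (2.5), the second and third terms in (3.5) then have $L^1$ norm at most $C_Mn^2$.

By (2.3) and (2.4), the last term equals
$$
\Theta^c_t\Big[c_p\Big(\ell-\frac\zeta\theta\Big)-\log\frac pP\Big]+O(C_M\mathfrak e).
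$$
It is therefore bounded by $C_M(\omega|\pi|+\omega|W|^2+\mathfrak e)$.

For the first term, let $\mathcal A'(\theta)=\kappa(\theta)/\theta$ and $Y=\mathcal A(\theta)-\mathcal A(\Theta)$. Since $q=p\mathcal A(\theta)_x$,
$$
\nu(q-\bar q)=p_mY_x+A_1,\qquad A_1=\Theta^c\Big(\frac1v-\frac1{V^c}\Big)Y_x+\nu\pi\mathcal A(\Theta)_x .
$$
Moreover $Y=\kappa(\Theta)\ell+O(C_M\zeta^2)$ and $c_p\ell=z+\log(p/P)$. Setting $A_2=p_mY-ay$, we arrive at
$$
y_t=(ay+A_2)_{xx}+(A_1)_x+A_0+B_0, \tag{3.6}
$$
with
$$
|A_2|\le C_M\big(|\pi|+|W|^2+|Z^r||W|\big),\qquad |A_1|\le C_M\big((|W|+|Z^r|)|Y_x|+\sqrt\omega\,|\pi|\big),
$$
$$
|A_0|\le C_M\omega|\pi|,\qquad \|B_0\|_1\le C_Mn^2,\qquad \|Y_x\|\le C_Mn .
$$

**Step 3: duality.** Test (3.6) with the function $\varphi$ of Lemma 3.2:
$$
X=\int y\varphi\,\Big|_{t=\tau}+\iint\big(A_2\varphi_{xx}-A_1\varphi_x+(A_0+B_0)\varphi\big).
$$
The first term is at most $C\|z(\tau)\|X^{1/2}$.

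By (3.4), the second bound in (3.1), and $\omega|Z^r|^2\le Ct^{-2}$, we have $\iint\omega(A_2^2+\pi^2)\le C_M\tau^{-1/4}$. By (3.2), the contributions of $A_2$, $A_0$ and the $\pi$-part of $A_1$ are then at most $C_M\tau^{-1/8}X^{1/2}$.

At each time, the remaining terms are bounded by
$$
C_MX^{1/2}\big(n^{3/2}t^{-1/2}+nt^{-1}+n^2t^{-1/4}\big)\le C_MX^{1/2}t^{-1/4}n^2 .
$$
Hence $X\le C\|z(\tau)\|^2+C_M\tau^{-1/4}$. Together with (3.4) and (2.6), this proves (3.1). ∎

## 4. The relative entropy estimate

In this section assume also that $\mu_*^{-1}\le\mu(\theta)\le\mu_*$ along the solution. Constants may depend on $\mu_*$. With $\Phi(s)=s-1-\log s$, put
$$
\eta=\frac{\psi^2}2+\Theta\Phi\Big(\frac vV\Big)+c_v\Theta\Phi\Big(\frac\theta\Theta\Big),\qquad Q=\Phi\Big(\frac pP\Big)+\gamma\Phi\Big(\frac vV\Big).
$$
Fix $K_0\ge1$ so that $\theta\ge K_0$ implies $\ell\ge2$, $\zeta\ge1$, $Q\ge1$ and $\theta\le C\eta$. Let $K\ge K_0$, and call $\{\theta>K\}$ the *hot set*. Let $\chi=\chi_0(\theta/K)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $(0,2]$ and to $0$ on $[3,\infty)$. Define
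$$
j=u_x-\frac\theta\Theta U_x=\psi_x-\frac\zeta\Theta U_x,\qquad J=\frac q\theta,
$$
$$
d=\frac{\mu\Theta}{v\theta}j^2+\frac{\kappa\Theta}v\Big(\chi\ell_x^2+(1-\chi)\frac{\theta_x^2}{\theta^2}\Big),\qquad d_0=\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}.
$$
Write $E=\int\eta$, $D=\int d$, $D_0=\int d_0$ and $G=\int rQ$. Finally, taking suprema along the solution, set
$$
\Lambda=1+\sup_{\{\theta\le3K\}}\frac{\kappa(\theta)}\theta,\qquad \lambda=\frac1K\sup_t\int_{\{\theta>K\}}\theta\,dx .
$$

**Proposition 4.1.** There are $c_0\in(0,1)$ and $C_*\ge1$, independent of $M,K,\tau,L,T$, with the following property. If (H) holds, $\Lambda m_0\le c_0$ and $\lambda/L\le c_0$, then
$$
\sup_tE+\int_\tau^T(D+G)\,dt+\delta_c\iint\omega|W|^2\le\mathcal B,\qquad \int_s^tD_0\,dt'\le C\big(\mathcal B+\sqrt{t-s}\big) \tag{4.1}
$$
for $\tau\le s\le t\le T$, where
$$
\mathcal B=C_*\Big(E(\tau)+\|z(\tau)\|^2+m_0^{1/3}+(\lambda/L)^2\Big)+C_M\delta_c\tau^{-1/4}.
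$$

*Proof.* **Step 1: the identity.** Since $\eta=\psi^2/2+c_v\zeta+P\phi-\Theta z$,
$$
\eta_t+(\pi\psi)_x=\psi\Big(\frac{\mu u_x}v\Big)_x+\frac\zeta\theta\Big(\frac{\mu u_x^2}v+q_x\Big)-\psi F-\pi U_x+P_t\phi-\Theta_tz .
$$
Insert $\Theta_t=(\gamma-1)(H-PU_x)$ and $VP_t=(\gamma-1)H-\gamma PU_x$. The last three terms become
$$
-PU_xQ+H\big[(\gamma-1)\Phi(v/V)-\ell\big].
$$
After integration by parts, the first two terms become
$$
\frac\mu vu_xU_x+J\Theta_x-\Theta d_0=-d-\frac\mu vU_xj-\chi\frac\kappa v\Theta_x\ell_x+(1-\chi)\Theta_xJ .
$$
Splitting $\bar Z=Z^c+Z^r$ and using (2.4), we obtain
$$
E'+D+\int PrQ=I_e+I_c+I_r+I_h . \tag{4.2}
$$
Here $|I_e|\le C\delta\int\mathfrak e(1+\eta)\le C\delta t^{-2}(1+E)$, and
$$
I_c=\int\Big[-PU^c_xQ+(\gamma-1)q^c_x\Phi\Big(\frac vV\Big)-\psi U^c_t-\frac\mu vU^c_xj+\Big(q^c-\chi\frac\kappa v\Theta^c_x\Big)\ell_x+(1-\chi)\Theta^c_xJ\Big],
$$
$$
I_r=-\int\Big(\frac\mu v\,rj+\chi\frac\kappa v\Theta^r_x\ell_x\Big),\qquad I_h=\int(1-\chi)\Theta^r_xJ .
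$$

**Step 2: the contact terms.** The first two integrands of $I_c$ are controlled by (2.2) and (2.6). The next two contribute at most $D/8+C_M\delta_ct^{-5/4}$.

Off the hot set, $\chi=1$. There Young's inequality, (2.3) and (2.6) bound the last two integrands by
$$
d/8+\delta_c\omega(C|W|^2+C_M|W|^4)+C_M\delta_c\mathfrak e .
$$
On the hot set, $|W|\ge1$ and $|\ell_x|+|J|\le C_M(\sqrt d+\sqrt\omega)$. There they are bounded by $d/8+C_M\delta_c\omega|W|^4$. Thus
$$
|I_c|\le\frac D4+\iota(t),\qquad \iota(t):=\delta_c\int\omega(C|W|^2+C_M|W|^4)+C_M\delta_ct^{-5/4}.
$$
By Proposition 3.1,
$$
\int_\tau^T\iota\,dt\le C\|z(\tau)\|^2+C_M\delta_c\tau^{-1/4}. \tag{4.3}
$$

If $Q\le1$, then $(v,\theta)$ lies in a fixed compact subset of $(0,\infty)^2$. If $Q\ge1$, then $p\le CQ$. Hence
$$
p+\mathbf 1_{\{\theta\le3K\}}\frac\kappa v\le C(1+\Lambda Q). \tag{4.4}
$$
Also $d_0\le Cd+C(p+\chi\kappa/v)|\bar Z_x|^2$. Since $\Lambda r\le C$, it follows that
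$$
d_0\le C(d+rQ+r^2+\delta_c\omega)+C_M\delta_c\omega|W|^4 .
$$
Consequently,
$$
D_0\le C(D+G+\iota+t^{-1/2}),\qquad \int_{\{\theta>K\}}d_0\le C(D+G+\iota). \tag{4.5}
$$

**Step 3: the term $I_r$.** Choose $\vartheta\in C_c^\infty((-2,2)^2)$ equal to $1$ on $[-1,1]^2$, and put $(\hat\psi,\hat\ell)=\vartheta(\psi,\ell)\,(\psi,\ell)$. Where $|\ell|\le2$ we have $c\le\theta\le C$ and $\chi=1$. Also $v\le C(1+\eta)$ everywhere. Therefore
$$
|(\hat\psi,\hat\ell)_x|\le C\sqrt{vd}+Cm\sqrt\eta,\qquad (1+v)|(\hat\psi,\hat\ell)|^2\le C\eta . \tag{4.6}
$$
It follows that $\|(\hat\psi,\hat\ell)\|_\infty^2\le C\sqrt{ED}+CmE$. We claim that
$$
\Big|\frac\mu vj-\frac{\mu(\Theta)}V\hat\psi_x\Big|+\Big|\chi\frac\kappa v\ell_x-\frac{\kappa(\Theta)}V\hat\ell_x\Big|\le C\sqrt{d(\eta+\Lambda Q)}+Cm\sqrt\eta . \tag{4.7}
$$
Where $\eta$ is below a small fixed constant, all cutoffs equal one and (4.7) follows from the mean value theorem. Elsewhere $1+v\le C\eta$, and each of the four terms is bounded separately by (4.4) or (4.6).

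By (2.1) and (2.3),
$$
\|(\mu(\Theta)r/V)_x\|_1+\|(\kappa(\Theta)\Theta^r_x/V)_x\|_1\le Cm .
$$
Use (4.7) in $I_r$, and integrate the terms containing $\hat\psi_x,\hat\ell_x$ by parts. This gives
$$
\begin{aligned}
|I_r|&\le C\int r\sqrt{d(\eta+\Lambda Q)}+Cm^{3/2}E^{1/2}+Cm(ED)^{1/4}\\
&\le\frac D4+C\Lambda m_0G+Cm^{4/3}(1+E).
\end{aligned}\tag{4.8}
$$

**Step 4: the corrector for $I_h$.** Let $b=b_0(\theta/K)$, where $b_0$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Let
$$
h=h(\theta)=\int_0^\theta\big(1-\chi_0(s/K)\big)\frac{ds}s .
$$
Both functions vanish off the hot set, which is bounded at each time. Moreover $\|b\|_1,\|h\|_1\le\lambda$, and $b=1$ on the support of $h$. For $\Gamma\in\{b,h\}$, the temperature equation gives
$$
c_v\Gamma_t=(\Gamma'q)_x+f_\Gamma,\qquad f_\Gamma=\Gamma'\sigma u_x-\Gamma''q\theta_x,
$$
where primes denote $\theta$-derivatives. Since $|\theta\Gamma'|+|\theta^2\Gamma''|\le C$,
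$$
|f_\Gamma|\le C\big(d_0+\sqrt{Qd_0}\big)\mathbf 1_{\{\theta>K\}} .
$$

Put $\varkappa=C_0/L$ and $\epsilon=\lambda/L$. At each time, define $\Xi$ and $\Upsilon$ by
$$
\Xi_x+\varkappa(1-b)\Xi=b\,\Theta^r_x,\quad \Xi(-\infty)=0;\qquad -\Upsilon_x+\varkappa(1-b)\Upsilon=h,\quad \Upsilon(+\infty)=0 .
$$
For $x'<x$, the kernel $\exp(-\varkappa\int_{x'}^x(1-b))$ is at most $\min\{1,e^{\varkappa\lambda}e^{-\varkappa(x-x')}\}$. By (2.1), $r(x')\le e^{\varkappa(x-x')}r(x)$. Hence
$$
|\Xi|\le C\lambda r,\qquad 0\le\Upsilon\le\lambda .
$$
The function $\tilde r=\Theta^r_x+\varkappa\Xi$ thus satisfies $|\tilde r|\le Cr$ and $|\tilde r_x|\le C\varkappa r$.

Where $b'\ne0$ we have $h=0$, so $|\Upsilon_x|\le\varkappa\lambda$. On this set, using also (4.4),
$$
|(\Upsilon\tilde r)_x|\le C\epsilon r,\qquad |b'q|\le C|J|\le C\sqrt{\Lambda Qd_0}.
$$

Define the corrector $\mathcal I=c_v\int\Xi h$. Since $L^2\le\tau$, we have $|\mathcal I|\le C\lambda^2/\tau\le C\epsilon^2$. Differentiate the equation for $\Xi$ in time and pair it with $\Upsilon$:
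$$
\int h\,\Xi_t=\int\Upsilon\,(b\,\Theta^r_{xt}+\tilde r\,b_t).
$$
On the support of $h'$ we have $\Xi_x=\Theta^r_x$. Therefore $c_v\int\Xi h_t=-I_h+\int\Xi f_h$. Combining these identities,
$$
\mathcal I'+I_h=c_v\int\Upsilon b\,\Theta^r_{xt}-\int(\Upsilon\tilde r)_x\,b'q+\int\Upsilon\tilde rf_b+\int\Xi f_h .
$$
We have $\lambda\sqrt r\le C\epsilon$ and $\Lambda r\le C$, and $Q\ge1$ on the hot set. So, by (4.5),
$$
\begin{aligned}
|\mathcal I'+I_h|&\le C\int_{\{\theta>K\}}\Big[\epsilon r\big(1+\sqrt{\Lambda Qd_0}\big)+\lambda r\big(d_0+\sqrt{Qd_0}\big)\Big]\\
&\le C\epsilon\int_{\{\theta>K\}}(d_0+rQ)\le C\epsilon(D+G+\iota).
\end{aligned}\tag{4.9}
$$

**Step 5: conclusion.** For small $c_0$, (4.2), Step 2, (4.8) and (4.9) give
$$
(E+\mathcal I)'+c(D+G)\le C(m^{4/3}+\delta t^{-2})(1+E)+C\iota .
$$
The coefficient of $1+E$ has time integral at most $Cm_0^{1/3}$. Gronwall's inequality and (4.3) prove the first bound in (4.1). The second follows from (4.5). ∎

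## 5. Pointwise bounds

The next proposition uses only sublinear growth of the entropy production. It needs no further smallness of the wave.

**Proposition 5.1.** Assume (1.2) with $\beta\ge0$, and (H). Suppose that for some $A\ge1$,
$$
\|W(\tau)\|_{H^1}\le A,\qquad v_0,\theta_0\ge1/A,\qquad \sup_tE\le A,\qquad \int_s^tD_0\,dt'\le A(1+\sqrt{t-s}) \tag{5.1}
$$
for all $\tau\le s\le t\le T$. There are $\alpha_0(M)>0$ and $C_A$, the latter independent of $M$, such that $|\alpha|\le\alpha_0(M)$ implies
$$
C_A^{-1}\le v,\theta\le C_A,\qquad \|W\|_{H^1}\le C_A\qquad\text{on }[\tau,T].
$$

*Proof.* In this proof $c,C$ may depend on $A$. Write
$$
\sigma=\sigma_0+\varsigma,\qquad \sigma_0=\tilde\mu u_x/v-p,\qquad \varsigma=(\mu-\tilde\mu)u_x/v .
$$
Then $|\varsigma|\le C_M|\alpha||u_x|$ and $|\varsigma_x|\le C_M|\alpha|(|u_{xx}|+|Z_x||u_x|)$. By (H) and (2.5), we can choose $\alpha_0(M)$ so that
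$$
\frac{\tilde\mu}2\le\mu\le2\tilde\mu,\qquad \int_\tau^T\big(\|\varsigma\|_\infty^2+\|\varsigma_x\|^2\big)dt\le1 . \tag{5.2}
$$
We do not use $M$ again.

**Step 1: upper bound for $v$.** Let $I$ be a unit interval. The bound on $E$ and Jensen's inequality give
$$
\int_I(u^2+v+\theta+|\log v|+|\log\theta|)\le C,\qquad \int_Iv,\ \int_I\theta,\ \int_Ip\ge c .
$$
The oscillation of $\theta^{(\beta+1)/2}$ on $I$ is at most $C(D_0\int_Iv\theta)^{1/2}$. Thus
$$
c-C\sqrt{D_0\|v\|_\infty}\le\theta^{(\beta+1)/2}\le C+C\sqrt{D_0\|v\|_\infty}. \tag{5.3}
$$
Since $\tilde\mu v_t=\sigma_0v+\theta$,
$$
v(x,t)=\mathcal Y(x;t,s)v(x,s)+\frac1{\tilde\mu}\int_s^t\mathcal Y(x;t,t')\theta(x,t')\,dt', \tag{5.4}
$$
where $\mathcal Y(x;t,s)=\exp\big(\tilde\mu^{-1}\int_s^t\sigma_0(x,t')\,dt'\big)$.

For $x\in I$, the momentum equation gives
$$
\sigma(x,t)-\int_I\sigma=\frac d{dt}\int_I\int_{x'}^xu(x'',t)\,dx''dx',
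$$
and the double integral is bounded. Also $\sigma_0=\tilde\mu(\log v)_t-p$. With (5.2), this yields
$$
\log\mathcal Y(x;t,s)=-\Pi(t,s)+O(1+\sqrt{t-s}),\qquad \Pi(t,s):=\frac1{\tilde\mu}\int_s^t\!\!\int_Ip\ge c(t-s). \tag{5.5}
$$
So $\mathcal Y\le Ce^{-c(t-s)}$. By (5.3) and (5.4),
$$
\|v(t)\|_\infty\le C(1+f(t)),\qquad f(t)=\int_\tau^te^{-c(t-s)}D_0\|v\|_\infty\,ds .
$$
Hence $f'\le-cf+CD_0(1+f)$. By (5.1), $f(t)\le C\int_\tau^te^{-c(t-s)/2}D_0\,ds\le C$. Thus $v\le C$.

**Step 2: lower bounds.** By (5.3), there is $c_2>0$ such that $\inf_x\theta\ge c$ at every time when $D_0\le c_2$. Call these times *good*. By (5.1), there is $T_0=T_0(A)$ such that good times fill at least half of every subinterval of length $T_0$.

For $t-s\le T_0$, integrate (5.4) over $I$ and use (5.5):
$$
e^{\Pi(t,s)}\le C+C\int_s^te^{\Pi(t',s)}dt' .
$$
Therefore $\Pi\le C$ and $\mathcal Y\ge c$ for $t-s\le T_0$. Apply (5.4) with $s=\max\{\tau,t-T_0\}$. If $s=\tau$, the first term is at least $c$. Otherwise the second term is at least $c$. So $v\ge c$.

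Now $c_v\theta_t-q_x=\sigma u_x\ge-\theta^2/(4\mu v)\ge-C\theta^2$. Let $s$ be a good time or $s=\tau$. Put $\underline\theta(t)=(C'+C'(t-s))^{-1}$ with $C'$ large. Testing with $(\underline\theta-\theta)_+$ shows that $\theta\ge\underline\theta$ for $t\ge s$. We can always choose $s\ge t-T_0$, so $\theta\ge c$.

**Step 3: the velocity gradient.** Write $g\in\mathcal U$ if $g\ge0$ and its integral over every subinterval of length at most one is at most $C$. We use the uniform Gronwall lemma:

> If $g,X\in\mathcal U$, $X(\tau)\le C$, $f\ge0$ and $X'+f\le g(1+X)$, then $X\le C$ and $f\in\mathcal U$.

To prove it, start Gronwall's inequality at $\tau$, or at a time in $[t-1,t]$ where $X\le C$.

Let $\theta_*=\|\theta\|_\infty$. By (5.3), $\theta_*^{\beta+1}\in\mathcal U$. Since $\pi^2\le C(1+\theta)\eta$, also $\|\pi\|^2\in\mathcal U$. Testing the equation for $\psi$ with $\psi$ gives
$$
\frac d{dt}\|\psi\|^2+c\|u_x\|^2\le C(1+\|\pi\|^2).
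$$
Hence $\|u_x\|^2\in\mathcal U$. Since $\int_{\{\theta>K_0\}}\theta\le C$, we also have
$$
\theta_*^{\beta+3/2}\le C+C\int_{\{\theta>K_0\}}\theta^{1/2}|q|\le C(1+\|q\|). \tag{5.6}
$$

Let $X_1=\int\!\int_0^\theta(s^{\beta+1}-K_0^{\beta+1})_+\,ds\,dx$. Then $X_1\le C\theta_*^{\beta+1}$, so $X_1\in\mathcal U$. Also $\|\pi\|^2\le C(1+X_1)$.

Test the temperature equation with $(\theta^{\beta+1}-K_0^{\beta+1})_+$. Since $|\sigma u_x|\le C(u_x^2+\theta^2)$ and $\int_{\{\theta\le K_0\}}q^2\le CD_0$,
$$
X_1'+c\|q\|^2\le C\big(D_0+\theta_*^{\beta+1}\|u_x\|^2+\theta_*^{\beta+2}\big).
$$
By (5.6) and Young's inequality,
$$
X_1'+c\|q\|^2\le C(1+D_0+\|u_x\|^4). \tag{5.7}
$$

Next put $\Sigma=\tilde\mu u_x/v-\pi$ and $X_2=\int v\Sigma^2$. Then $X_2\in\mathcal U$ and $\|u_x\|^2\le C(1+X_1+X_2)$. We have $\sigma=\Sigma-P+\varsigma$ and, in $L^2_tH^{-1}$,
$$
(v\Sigma)_t=\tilde\mu\sigma_{xx}-(\gamma-1)(q_x+\sigma u_x)+Pu_x+P_tv .
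$$
Use $X_2'=2\langle(v\Sigma)_t,\Sigma\rangle-\int u_x\Sigma^2$, together with
$$
\|P_x\|+\|P_t\|\le C,\qquad \int|u_x|\Sigma^2\le C\|u_x\|\|\Sigma\|^{3/2}\|\Sigma_x\|^{1/2}.
$$
This gives
$$
X_2'+\tilde\mu\|\Sigma_x\|^2\le C\|q\|^2+C\big(1+\|u_x\|^2+\|\varsigma\|_\infty^2+\|\varsigma_x\|^2\big)(1+X_2).
$$
Add a large multiple of (5.7), and use $\|u_x\|^4\le C\|u_x\|^2(1+X_1+X_2)$. The uniform Gronwall lemma yields
$$
\|\Sigma\|+\|u_x\|\le C,\qquad \|q\|^2+\|\Sigma_x\|^2\in\mathcal U .
$$
By (5.6), it follows that $\|\sigma\|_\infty^2+\|u_x\|_\infty^2\in\mathcal U$.

**Step 4: the remaining bounds.** Multiplying the temperature equation by $\kappa\theta_t$ gives
$$
\frac12\frac d{dt}\int vq^2+c_v\int\kappa\theta_t^2=\int\kappa\theta_t\sigma u_x-\frac12\int u_xq^2 .
$$
By (5.6), $\kappa\le C(1+\|q\|^2)$. Hence
$$
\frac d{dt}\int vq^2\le C\big(\|\sigma\|_\infty^2+\|u_x\|_\infty\big)(1+\|q\|^2).
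$$
So $\|q\|\le C$, which gives $\theta\le C$ and $\|\theta_x\|\le C$.

Finally,
$$
\tilde\mu\Big(\frac{v_x}v\Big)_t+p\,\frac{v_x}v=\Sigma_x-P_x+\frac{\theta_x}v,\qquad p\ge c .
$$
Thus $\frac d{dt}\|v_x/v\|^2+c\|v_x/v\|^2\le C(1+\|\Sigma_x\|^2)$, and $\|v_x\|\le C$. Since $\|W\|^2\le CE$ and $\|\bar Z_x\|\le C$, the proof is complete. ∎

## 6. Time integrability of the derivatives

Here $\mu,\kappa$ are arbitrary smooth positive functions, and $D$ is defined with any $K\ge K_0$.

**Proposition 6.1.** Suppose that $A^{-1}\le v,\theta\le A$ and $\|W\|_{H^1}\le A$ on $[\tau,T]$. There are $c_A,C_A>0$ such that $\delta_c/\tau\le c_A$ implies $\mathcal N(T)^2\le C_A\mathcal S$, where
$$
\mathcal S=\|W(\tau)\|_{H^1}^2+\sup_tE+\int_\tau^TD\,dt+\delta_c\iint\omega|W|^2+m_0^{1/2}.
$$

*Proof.* Constants may depend on $A$. Put $\Delta=|\psi_x|+|\zeta_x|$ and $\Omega=|\bar Z_x|+|\bar Z_t|$. Then $\Omega^2\le C(\delta_c\omega+m^2)$. Also $\Delta^2\le C(d+\Omega^2|W|^2)$, where we use $|W|\ge1$ on the hot set. With (2.5),
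$$
\sup_t\|W\|^2+\iint(\Delta^2+\Omega^2|W|^2+\mathcal R^2)\le C\mathcal S .
$$

The perturbation equations have the form
$$
\phi_t=\psi_x,\qquad \psi_t=\frac\mu v\psi_{xx}+\frac pv\phi_x+f_1,\qquad c_v\zeta_t=\frac\kappa v\zeta_{xx}+f_2, \tag{6.1}
$$
with
$$
|f_1|+|f_2|\le C\big[(1+|W_x|)\Delta+\Omega(|W|+|\phi_x|)+\mathcal R\big].
$$
Since $\int|W_x|^2\Delta^2\le C\|\Delta\|_\infty^2\le C\|\Delta\|\,\|(\psi_{xx},\zeta_{xx})\|$, we get
$$
\iint(f_1^2+f_2^2)\le C\mathcal F,\qquad \mathcal F:=\mathcal S+\mathcal S^{1/2}\mathcal N(T)+\frac{\delta_c}\tau\mathcal N(T)^2 .
$$

Test the third equation of (6.1) with $-\zeta_{xx}$. This gives
$$
\sup_t\|\zeta_x\|^2+\iint(\zeta_{xx}^2+\zeta_t^2)\le C\mathcal F .
$$
Test the second equation with $v\phi_x/\mu$, using $\psi_{xx}=\phi_{xt}$:
$$
\frac d{dt}\int\Big(\frac{\phi_x^2}2-\frac v\mu\psi\phi_x\Big)+\int\frac p\mu\phi_x^2=\int\Big[\Big(\frac{v\psi}\mu\Big)_x\psi_x-\Big(\frac v\mu\Big)_t\psi\phi_x-\frac v\mu f_1\phi_x\Big].
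$$
Here $|(v\psi/\mu)_x|\le C(|W_x|+\Omega|W|)$ and $|(v/\mu)_t\psi|\le C(|\psi_x|+|\zeta_t|+\Omega|W|)$. Young's inequality gives
$$
\sup_t\|\phi_x\|^2+\iint\phi_x^2\le C\mathcal F .
$$
Finally, test the second equation with $-\psi_{xx}$ to get
$$
\sup_t\|\psi_x\|^2+\iint(\psi_{xx}^2+\psi_t^2)\le C\mathcal F .
$$
Altogether $\mathcal N(T)^2\le C\mathcal F$. For small $\delta_c/\tau$, the terms of $\mathcal F$ containing $\mathcal N(T)$ can be absorbed. ∎

## 7. Proofs of the theorems

In each case we strictly improve the a priori assumptions. Continuity and the local theory then give a global solution satisfying (H) for all $T$. Propositions 3.1 and 4.1 give the weighted integrals in (S). Moreover, $\|W_x\|^2$ and its derivative
$$
\frac d{dt}\|W_x\|^2=2\int(\phi_x\psi_{xx}-\psi_t\psi_{xx}-\zeta_t\zeta_{xx})
$$
are integrable on $(\tau,\infty)$. Hence $\|W_x\|\to0$, and $\|W\|_\infty^2\le2\|W\|\|W_x\|\to0$.

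It remains to choose the parameters. We use repeatedly that $\delta_c\tau^{-1/4}\le Cm_0^{1/4}$.

**Proof of Theorem 1.** Assume (H) with $M\ge K_0$, and take $K=M$. The hot set is empty, so $\lambda=0$. Also $\Lambda\le C_M$. If $|\alpha|+m_0$ is small in terms of $M$, then
$$
\tilde\mu/2\le\mu\le2\tilde\mu,\qquad \Lambda m_0\le c_0,\qquad C_M\delta_c\tau^{-1/4}\le1 .
$$
Proposition 4.1 then gives (5.1) with $A$ depending on $N$ but not on $M$. Propositions 5.1 and 6.1 give
$$
A_1^{-1}\le v,\theta\le A_1,\qquad \mathcal N(T)\le A_1, \tag{7.1}
$$
with $A_1$ independent of $M$. Enlarge $A_1$ to cover the initial bounds. Fix $M=2\max\{A_1,K_0\}$, and then fix $\varepsilon$. This strictly improves (H). ∎

**Proof of Theorem 2.** Take
$$
L=\sqrt\tau,\qquad K=\tau^{2/(\beta+1)} .
$$
The tail estimates in the proof of Lemma 2.1 give $\|\bar Z(\tau)-Z_*\|_{H^1}^2\le C\tau$. The pointwise bounds on $Z_0$ depend only on $N$ and $\mathcal K$. Therefore
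$$
\|W(\tau)\|_{H^1}^2+E(\tau)+\|z(\tau)\|^2\le C_N\tau,
$$
with $C_N$ independent of $\tau$.

Let $c_0,C_*$ be the constants of Proposition 4.1 for $\tilde\mu/2\le\mu\le2\tilde\mu$, and put $\mathcal B_0=C_*(C_N\tau+2)+1$. In addition to (H), assume a priori that $E\le2\mathcal B_0$. Then $\lambda\le C\mathcal B_0/K$. Since $\beta\ge1$, we also have $\Lambda\le CK^{\beta-1}$. Hence
$$
\Lambda m_0+\Big(\frac\lambda L\Big)^2\le C\frac{K^{\beta-1}}\tau+C_N'\frac\tau{K^2}\le C_N''\,\tau^{\frac{\beta-3}{\beta+1}} .
$$
These constants do not depend on $M$. Because $\beta<3$, we can fix $\tau$, independently of $M$, so large that Lemma 2.1 applies, $K\ge K_0$, $\Lambda m_0\le c_0$ and $\lambda/L\le c_0$.

If $|\alpha|+\delta_c$ is small in terms of $M$, Proposition 4.1 now applies with $\mathcal B\le\mathcal B_0$. This improves the assumption on $E$. It also gives (5.1) with $A$ independent of $M$. Propositions 5.1 and 6.1 give (7.1), again with $A_1$ independent of $M$. Fix $M$, and then $\varepsilon$, as before. ∎

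For the Corollary, apply Theorem 2 with $\alpha=\delta_c=0$, and with $\mathcal K$ and $N$ large enough for the given data. The profile $\bar Z$ approaches $Z^R(x/t)$ uniformly, and a fixed time shift does not change this limit.

**Proof of Theorem 3.** Fix $M\ge K_0$ with $2/M\le V,\Theta\le M/2$, and take $K=M$. By Sobolev's inequality, there is a fixed $c_3>0$ such that $\mathcal N(T)\le c_3$ implies (H). Under this assumption $\lambda=0$, while $\Lambda$ and $\mu_*$ are bounded by fixed constants. For small $m_0$, Propositions 4.1 and 6.1 give
$$
\mathcal N(T)^2\le C\big(\|W(\tau)\|_{H^1}^2+m_0^{1/4}\big).
$$
For small $\varepsilon$, the right side is less than $c_3^2/4$. ∎

## References

1. H. Wang, R. Zhang, *Global stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system with temperature-dependent transport coefficients and large data*, arXiv:2609.24700.
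2. F. Huang, J. Li, A. Matsumura, *Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier–Stokes system*, Arch. Ration. Mech. Anal. 197 (2010), 89–116.
3. F. Huang, T. Wang, *Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system*, Indiana Univ. Math. J. 65 (2016); arXiv:1502.00211.
4. Y. Peng, X. Shi, Y. Wu, *Nonlinear stability for the superposition of viscous contact wave and rarefaction waves to non-isentropic compressible Navier–Stokes system with general initial perturbations*, arXiv:2403.15663.
5. J. Li, Z. Liu, *Stability and optimal decay of viscous contact waves under large perturbations*, arXiv:2611.11528.
6. M. Liu, *Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier–Stokes system with degenerate heat-conductivity and large-data*, arXiv:2512.06861.
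7. K. Nishihara, T. Yang, H. Zhao, *Nonlinear stability of strong rarefaction waves for compressible Navier–Stokes equations*, SIAM J. Math. Anal. 35 (2004), 1561–1597.
8. A. Matsumura, K. Nishihara, *Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas*, Japan J. Appl. Math. 3 (1986), 1–13.
9. A. Matsumura, K. Nishihara, *Global stability of the rarefaction wave of a one-dimensional model system for compressible viscous gas*, Comm. Math. Phys. 144 (1992), 325–335.
10. *Asymptotic behavior of solutions toward the strong contact discontinuity for compressible Navier–Stokes equations with Cauchy problem*, arXiv:2003.02361.
11. F. Huang, A. Matsumura, Z. Xin, *Stability of contact discontinuities for the 1-D compressible Navier–Stokes equations*, Arch. Ration. Mech. Anal. 179 (2006), 55–77.
12. C. J. van Duyn, L. A. Peletier, *A class of similarity solutions of the nonlinear diffusion equation*, Nonlinear Anal. 1 (1977), 223–233.
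13. A. V. Kazhikhov, V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977), 273–282.
14. S. Jiang, *Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains*, Comm. Math. Phys. 200 (1999), 181–193.
15. J. Li, Z. Liang, *Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data*, Arch. Ration. Mech. Anal. 220 (2016), 1195–1208.
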